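\documentclass{amsart}

\usepackage{amsmath, amssymb, amscd, fullpage, hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ic}{\mathrm{IC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Morse inequalities and tensor products of intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Bapat's formula for the cohomology of a tensor product of intersection cohomology complexes on a variety with a torus action, by covering each factor with constant sheaves and counting dimensions. The equivariant formula follows by Nakayama's lemma.
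\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that an algebraic torus $T$ acts on a smooth complex projective variety $X$ with a finite set $W$ of fixed points. Choose a cocharacter $\lambda\colon\bbC^*\to T$ whose fixed locus is also $W$. By \cite{bb}, the sets
\[
X_w=\{x\in X\mid \lim_{t\to0}\lambda(t)\cdot x=w\},\qquad w\in W,
\]
partition $X$ into $T$-stable affine spaces, which we call cells. We work under the two hypotheses of \cite{bapat}.

\begin{assumption}
\label{assum:strat}
The cells form an algebraic stratification of $X$.
\end{assumption}

\begin{assumption}
\label{assum:contr}
Every $w\in W$ has a neighbourhood all of whose points $x$ satisfy $\lim_{t\to0}\lambda_w(t)\cdot x=w$, for some cocharacter $\lambda_w$ of $T$ depending only on $w$.
\end{assumption}

Write $\ic_w$ for the intersection cohomology complex of $\overline{X_w}$ with complex coefficients, regarded as a complex on $X$. The word ``stratification'' has its usual meaning in intersection cohomology. We need two of its consequences, both also used in \cite{bapat}: cell closures are unions of cells, and the cohomology sheaves of $\ic_w$ are locally constant along every cell.

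\subsection{Main result}
Put $H=H^\bullet(X)$ and $H_T=H_T^\bullet(X)$. The hypercohomology $H^\bullet(F)$ of a complex $F$ on $X$ is a graded $H$-module. If $F$ is $T$-equivariant, then $H_T^\bullet(F)$ is a graded $H_T$-module. We give new proofs of the two theorems of \cite{bapat}.

\begin{theorem}[Bapat]
\label{thm:main}
Suppose that Assumptions \ref{assum:strat} and \ref{assum:contr} hold. For all $w_1,\dots,w_m\in W$, the cup product gives an isomorphism
\[
H^\bullet(\ic_{w_1})\otimes_H\cdots\otimes_H H^\bullet(\ic_{w_m})
\xrightarrow{\ \sim\ } H^\bullet(\ic_{w_1}\otimes\cdots\otimes\ic_{w_m}).
\]
\end{theorem}

\begin{theorem}[Bapat]
\label{thm:equiv}
In the same situation, the equivariant cup product gives an isomorphism
\[
H_T^\bullet(\ic_{w_1})\otimes_{H_T}\cdots\otimes_{H_T}H_T^\bullet(\ic_{w_m})
\xrightarrow{\ \sim\ } H_T^\bullet(\ic_{w_1}\otimes\cdots\otimes\ic_{w_m}).
\]
\end{theorem}

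For two factors the formula is a tautology if one of them is a sum of shifted constant sheaves. Each $\ic_w$ receives a map from such a sum that is surjective on stalks. Our main observation is that the Morse inequality turns surjectivity on stalks into surjectivity on global cohomology (Lemma~\ref{lem:count}). Theorem~\ref{thm:main} then follows from the right exactness of $\otimes_H$.

\begin{remark}
The proof in \cite{bapat} adapts the method of Ginzburg \cite{ginzburg}, whose theorem on Ext groups is Verdier dual to the case $m=2$ (see \cite{ar, ginzburg2} for extensions of that theorem). It builds the isomorphism one cell at a time. It needs the classes dual to the opposite cells, the kernels and images of multiplication by these classes, the degeneration of two families of long exact sequences, and purity for the tensor products. These steps are then repeated equivariantly. None of them occurs below. Hodge theory enters only through Lemma~\ref{lem:weights}, which concerns a single intersection cohomology complex.
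\end{remark}

\begin{remark}
The idea of proving a K\"unneth formula by resolving one factor by objects with free cohomology is due to Atiyah \cite{atiyah}. Smith \cite{smith} used it to construct the Eilenberg--Moore spectral sequence, and Franz and Weber \cite{fw} gave a version of that spectral sequence for two complexes, one of which has constant cohomology sheaves. The two facts that we need about an individual $\ic_w$ are also known: for Proposition~\ref{prop:ic} see \cite{ginzburg} and \cite[Section 3]{bm}, and for Lemma~\ref{lem:formal} see \cite[Theorem 14.1]{gkm} and \cite{weber}. We prove both, using the weight argument of \cite{bm}.
\end{remark}

Section~\ref{sec:setup} reduces Theorem~\ref{thm:main} to two propositions, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:equiv} deduces Theorem~\ref{thm:equiv}.

\section{Setup}
\label{sec:setup}

Shifts do not affect the theorems, so we normalize the intersection cohomology complex $\ic_Y$ of an irreducible variety $Y$ to be the constant sheaf in degree $0$ on the smooth locus.

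Let $\calD\subset D^b(X)$ be the full subcategory of complexes whose cohomology sheaves are locally constant of finite rank, hence constant, on each cell. It is triangulated, is closed under $\otimes$, and contains every $\ic_w$. For $F\in\calD$ and $w\in W$, let $F_w$ be the graded vector space $\bigoplus_k\calH^k(F)_w$. Since the coefficients form a field, $(F\otimes G)_w=F_w\otimes G_w$. We say that a morphism $F\to G$ is \emph{surjective on stalks} if $F_w\to G_w$ is surjective for all $w\in W$. Set
\[
h(F)=\dim H^\bullet(F),\qquad s(F)=\sum_{w\in W}\dim F_w.
\]

For each $p$, the union of the cells of dimension at most $p$ is closed. As $X$ is compact, this filtration gives a spectral sequence converging to $H^\bullet(F)$, with first page
\[
\bigoplus_{w\in W}H_c^\bullet(X_w,F)\cong\bigoplus_{w\in W}F_w[-2\dim X_w].
\]
We obtain the \emph{Morse inequality}
\begin{equation}
\label{eq:morse}
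h(F)\le s(F)\qquad\text{for all }F\in\calD.
\end{equation}
For $F=\bbC_X$ the first page lies in even total degrees. Thus equality holds in this case, and $H$ is a commutative ring concentrated in even degrees.

\begin{definition}
A complex $F\in\calD$ is
\begin{itemize}
\item \emph{free} if it is a finite direct sum of shifts of $\bbC_X$;
\item \emph{tight} if $h(F)=s(F)$;
\item \emph{globally generated} if the restriction $H^\bullet(F)\to F_w$ is surjective for all $w\in W$.
\end{itemize}
\end{definition}

A finite direct sum of shifts of a tight complex is tight. In particular, free complexes are tight. A class in $H^k(F)$ is a morphism $\bbC_X[-k]\to F$, so a homogeneous basis of $H^\bullet(F)$ defines a morphism $P\to F$ with $P$ free. If $F$ is globally generated, this morphism is surjective on stalks.

The tensor product of morphisms defines the cup product
\[
\mu_{F,G}\colon H^\bullet(F)\otimes_H H^\bullet(G)\to H^\bullet(F\otimes G).
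\]
It is natural in $F$ and $G$, associative, and compatible with restriction to stalks. It is an isomorphism when $F$ or $G$ is $\bbC_X$, and therefore when $F$ or $G$ is free.

\begin{proposition}
\label{prop:kunneth}
If $F_1,\dots,F_m\in\calD$ are globally generated, then the cup product gives an isomorphism
\[
H^\bullet(F_1)\otimes_H\cdots\otimes_H H^\bullet(F_m)\xrightarrow{\ \sim\ } H^\bullet(F_1\otimes\cdots\otimes F_m).
\]
\end{proposition}

\begin{proposition}
\label{prop:ic}
For every $y\in W$, the complex $\ic_y$ is globally generated.
\end{proposition}

Together these two statements give Theorem~\ref{thm:main}.

\section{Proof of the isomorphism}
\label{sec:proof}

We begin with the dimension count.

\begin{lemma}
\label{lem:count}
Let $A\to B\to C\to A[1]$ be a distinguished triangle in $\calD$. Suppose that $B$ is tight and that $B\to C$ is surjective on stalks. Then $A$ and $C$ are tight, and $H^\bullet(B)\to H^\bullet(C)$ is surjective.
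\end{lemma}

\begin{proof}
The sequences $0\to A_w\to B_w\to C_w\to0$ are exact, so $s(A)+s(C)=s(B)$. Let $r$ be the rank of the connecting map $H^\bullet(C)\to H^{\bullet+1}(A)$. The long exact sequence and \eqref{eq:morse} give
\[
h(B)+2r=h(A)+h(C)\le s(A)+s(C)=s(B)=h(B).
\]
Hence $r=0$, and \eqref{eq:morse} is an equality for both $A$ and $C$.
\end{proof}

\begin{lemma}
\label{lem:onto}
If $A$ is tight and $G$ is globally generated, then $\mu_{A,G}$ is surjective.
\end{lemma}

\begin{proof}
Choose a free complex $Q$ and a morphism $Q\to G$ that is surjective on stalks. Then $A\otimes Q\to A\otimes G$ is surjective on stalks. Its source is a finite sum of shifts of $A$, and so is tight. By Lemma~\ref{lem:count}, the composite
\[
H^\bullet(A)\otimes_H H^\bullet(Q)\xrightarrow{\ \sim\ }H^\bullet(A\otimes Q)\longrightarrow H^\bullet(A\otimes G)
\]
is surjective. By naturality it factors through $\mu_{A,G}$.
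\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kunneth}]
Let $F$ and $G$ be globally generated. Cup products of global classes span each stalk $F_w\otimes G_w$, so $F\otimes G$ is globally generated too. By induction on $m$, it is therefore enough to show that $\mu_{F,G}$ is bijective.

Choose a distinguished triangle $K\to P\to F\to K[1]$ with $P$ free and $P\to F$ surjective on stalks. By Lemma~\ref{lem:count}, the complexes $K$ and $F$ are tight, and $H^\bullet(K)\to H^\bullet(P)\to H^\bullet(F)\to0$ is exact. So we have a commutative diagram with exact rows:
\[
\begin{CD}
H^\bullet(K)\otimes_H H^\bullet(G) @>>> H^\bullet(P)\otimes_H H^\bullet(G) @>>> H^\bullet(F)\otimes_H H^\bullet(G) @>>> 0\\
@VV{\mu_{K,G}}V @VV{\mu_{P,G}}V @VV{\mu_{F,G}}V @.\\
H^\bullet(K\otimes G) @>>> H^\bullet(P\otimes G) @>>> H^\bullet(F\otimes G). @.
\end{CD}
\]
The outer vertical maps are surjective by Lemma~\ref{lem:onto}. The middle one is bijective because $P$ is free. By the four lemma, $\mu_{F,G}$ is also injective.
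\end{proof}

\begin{remark}
This proof applies, with coefficients in any field, to any complete complex variety with an affine paving. It uses neither smoothness nor the torus action.
\end{remark}

For Proposition~\ref{prop:ic} we quote two standard results.
\begin{itemize}
\item \emph{Contraction} (\cite{springer}; see also \cite[Lemma 6]{braden}). If $\bbC^*$ acts linearly with positive weights on a vector space $V$, and $F$ is a $\bbC^*$-equivariant constructible complex on $V$, then the restriction $H^\bullet(V,F)\to F_0$ is an isomorphism.
\item \emph{Weights} \cite[Section 4]{saito}. The complex $\ic_Y$ is the complexification of the complex underlying an object of the derived category of mixed Hodge modules that is pure of weight $0$. The functors $f^*,f_!,f^!,f_*$ and their adjunction maps and triangles lift to these categories. The first two functors preserve weights $\le0$, and the last two preserve weights $\ge0$. A complex on a point has weights $\le0$ (respectively $\ge0$) if and only if each $H^k$ has weights $\le k$ (respectively $\ge k$).
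\end{itemize}

\begin{lemma}
\label{lem:weights}
Let $Y$ be an irreducible variety, $U\subset Y$ a Zariski open subset, and $Z\subset U$ a projective subvariety. If the restriction $H^\bullet(U,\ic_Y)\to H^\bullet(Z,\ic_Y|_Z)$ is bijective, then the restriction $H^\bullet(Y,\ic_Y)\to H^\bullet(Z,\ic_Y|_Z)$ is surjective.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of $Y\setminus U$ in $Y$. There is an exact sequence of mixed Hodge structures
\[
H^k(Y,\ic_Y)\to H^k(U,\ic_Y)\to H^{k+1}(Y\setminus U,\,i^!\ic_Y).
\]
The middle term is isomorphic to $H^k(Z,\ic_Y|_Z)$ as a mixed Hodge structure, and so has weights $\le k$ because $Z$ is projective. The last term has weights $\ge k+1$. Hence the second arrow is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ic}]
Put $Y=\overline{X_y}$ and let $w\in W$. We may suppose that $w\in Y$, as otherwise $(\ic_y)_w=0$. Let $V$ be the set of all $x\in X$ with $\lim_{t\to0}\lambda_w(t)\cdot x=w$. By Assumption~\ref{assum:contr}, the point $w$ is an isolated fixed point of $\lambda_w$. So by \cite{bb}, the set $V$ is a locally closed subvariety, equivariantly isomorphic to a vector space on which $\lambda_w$ has positive weights. It contains a neighbourhood of $w$, and is therefore Zariski open.

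Since $Y$ is $T$-stable, $\ic_y$ is equivariant for $\lambda_w$. By contraction, $H^\bullet(V,\ic_y)\to(\ic_y)_w$ is bijective. Now apply Lemma~\ref{lem:weights} with $U=V\cap Y$ and $Z=\{w\}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Passage to equivariant cohomology}
\label{sec:equiv}

We use the equivariant derived category of \cite{bl}. Let $S=H^\bullet(BT)$, and write $\overline M=M/S^{>0}M$ for a graded $S$-module $M$. All our modules are bounded below, so $\overline M=0$ implies $M=0$ (Nakayama's lemma).

An equivariant complex $F$ is \emph{equivariantly formal} if the forgetful map $H_T^\bullet(F)\to H^\bullet(F)$ is surjective. In that case the differentials of the Leray spectral sequence $S\otimes H^\bullet(F)\Rightarrow H_T^\bullet(F)$ vanish on $1\otimes H^\bullet(F)$, and hence everywhere by $S$-linearity. This gives the Leray--Hirsch theorem:
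\begin{equation}
\label{eq:lh}
H_T^\bullet(F)\text{ is free over }S,\qquad\text{and}\qquad \overline{H_T^\bullet(F)}\xrightarrow{\ \sim\ }H^\bullet(F).
\end{equation}
For $F=\bbC_X$ the spectral sequence degenerates by parity, so $\overline{H_T}=H$.

\begin{lemma}
\label{lem:formal}
For every $w\in W$, the complex $\ic_w$ is equivariantly formal.
\end{lemma}

\begin{proof}
Identify $T$ with $(\bbC^*)^d$, and let $Y=(\bbC^{n+1}\setminus\{0\})^d\times_T\overline{X_w}$. This is a bundle over $(\bbP^n)^d$ with fibre $\overline{X_w}$. In any fixed degree, and for $n$ large, the forgetful map $H_T^\bullet(\ic_w)\to H^\bullet(\ic_w)$ is the restriction of $H^\bullet(Y,\ic_Y)$ to a fibre. The bundle is trivial over a product of standard affine charts, which gives an open subset $U\cong\bbC^{nd}\times\overline{X_w}$ of $Y$. On $U$ the complex $\ic_Y$ is pulled back from the second factor, so restriction from $U$ to the fibre $Z=\{0\}\times\overline{X_w}$ is bijective on cohomology. Lemma~\ref{lem:weights} finishes the proof.
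\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Put $F=\ic_{w_1}\otimes\cdots\otimes\ic_{w_m}$, and write $\mu_T\colon M\to N=H_T^\bullet(F)$ for the map in the theorem. Tensor products commute with base change, so Lemma~\ref{lem:formal} and \eqref{eq:lh} give
\[
\overline M=H^\bullet(\ic_{w_1})\otimes_H\cdots\otimes_H H^\bullet(\ic_{w_m}).
\]
Forgetful maps respect cup products. Hence the composite $\overline M\to\overline N\to H^\bullet(F)$ is the isomorphism of Theorem~\ref{thm:main}. In particular $F$ is equivariantly formal. By \eqref{eq:lh}, the module $N$ is free over $S$ and $\overline N\to H^\bullet(F)$ is bijective. Thus $\overline M\to\overline N$ is bijective.

Nakayama's lemma now shows that $\mu_T$ is surjective. Since $N$ is free, $\mu_T$ splits over $S$, and so $\overline{\ker\mu_T}=\ker(\overline M\to\overline N)=0$. By Nakayama's lemma again, $\ker\mu_T=0$.
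\end{proof}

\begin{thebibliography}{GKM98}

\bibitem[AR15]{ar}
P.~N. Achar and L.~Rider, \emph{Parity sheaves on the affine Grassmannian and the Mirkovi\'c--Vilonen conjecture}, Acta Math. \textbf{215} (2015), 183--216.

\bibitem[Ati62]{atiyah}
M.~F. Atiyah, \emph{Vector bundles and the K\"unneth formula}, Topology \textbf{1} (1962), 245--248.

\bibitem[Bap15]{bapat}
A.~Bapat, \emph{Torus actions and tensor products of intersection cohomology}, Pacific J. Math. \textbf{276} (2015), 19--34. Our comparisons refer to the preprint arXiv:1309.0859.

\bibitem[BL94]{bl}
J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math., vol.~1578, Springer, 1994.

\bibitem[BB73]{bb}
A.~Bia\l{}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[Bra03]{braden}
T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

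\bibitem[BM01]{bm}
T.~Braden and R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.

\bibitem[FW05]{fw}
M.~Franz and A.~Weber, \emph{Weights in cohomology and the Eilenberg--Moore spectral sequence}, Ann. Inst. Fourier \textbf{55} (2005), 673--691.

\bibitem[Gin91]{ginzburg}
V.~Ginsburg, \emph{Perverse sheaves and $\bbC^*$-actions}, J. Amer. Math. Soc. \textbf{4} (1991), 483--490.

\bibitem[Gin25]{ginzburg2}
V.~Ginzburg, \emph{Pointwise purity, derived Satake, and symplectic duality}, arXiv:2508.15958.

\bibitem[GKM98]{gkm}
M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[Sai90]{saito}
M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Smi70]{smith}
L.~Smith, \emph{Lectures on the Eilenberg--Moore spectral sequence}, Lecture Notes in Math., vol.~134, Springer, 1970.

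\bibitem[Spr84]{springer}
T.~A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem[Web03]{weber}
A.~Weber, \emph{Formality of equivariant intersection cohomology of algebraic varieties}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2633--2638.

\end{thebibliography}

\end{document}
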